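\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{A Short Proof of the Solvable Baer--Suzuki Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of prime order $p\ge5$ in a finite group lies in the solvable
radical precisely when it generates a solvable subgroup with each of its
conjugates. We give a short proof of this theorem of Guest and of Gordeev,
Grunewald, Kunyavski\u{\i} and Plotkin. One character calculation settles all
simple groups with cyclic Sylow $p$-subgroups, and the groups of Lie rank at
least two are then treated together. The proof uses the Classification of
Finite Simple Groups, but involves no machine computation.
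\end{abstract}
\maketitle

\section{Introduction}

According to the Baer--Suzuki theorem, an element $x$ of a finite group $G$
belongs to the Fitting subgroup as soon as all the subgroups
$\langle x,x^g\rangle$ are nilpotent. The corresponding statement for the
solvable radical $O_\infty(G)$ fails for involutions, and it fails for
transvections in $SL(n,3)$ when $n\ge3$. Flavell expected it to hold for all
larger primes. This was confirmed independently by Guest \cite{Guest} and by
Gordeev, Grunewald, Kunyavski\u{\i} and Plotkin \cite{GGKP}.

\begin{thma}
Let $x$ be an element of prime order $p\ge5$ in a finite group $G$. Then
$x\in O_\infty(G)$ if and only if $\langle x,x^g\rangle$ is solvable for
every $g\in G$.
\end{thma}

In particular, if $G$ is almost simple, then some $\langle x,x^g\rangle$ is
nonsolvable. A well-known consequence is the following.

\begin{cor}
A nonsolvable finite group has two conjugate elements that generate a
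nonsolvable subgroup.
\end{cor}
\begin{proof}
By Burnside's $p^aq^b$ theorem, $G/O_\infty(G)$ has an element of prime order
at least $5$. Apply Theorem A to it and lift the resulting pair to $G$.
\end{proof}

The proof in \cite{Guest} goes through the simple groups family by family. It
uses the classification of linear groups containing primitive prime divisor
elements, maximal subgroups of exceptional groups, and MAGMA. The proof in
\cite{GGKP} uses a theorem of Gow on commutators, together with MAGMA for
thirteen small groups of Lie type. Guest later showed that $g$ may be taken to
be an involution when $G$ is almost simple \cite{Guest2}, again by treating the
families separately.

The awkward elements for an inductive proof are those that lie in very few
subgroups, such as elements of Singer cycles or of large prime order in
sporadic groups. We deal with these without looking at their overgroups.

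\begin{thm}\label{cyclic}
Let $p$ be an odd prime and let $G$ be a finite perfect group with cyclic
Sylow $p$-subgroups. If $x\in G$ has order $p$, then $\langle x,x^g\rangle$ is
perfect for some $g\in G$.
\end{thm}

The proof is a short calculation in the principal block and is independent of
the Classification. Once Theorem~\ref{cyclic} is available, a semisimple
element $x$ may be assumed to lie in a subgroup $C_p\times C_p$, and this leads
to an $x$-invariant unipotent subgroup. A connectedness argument then disposes
of every group of Lie rank at least two. The only counting left concerns field
automorphisms of $PSL(2,q)$ and ${}^2B_2(q)$. For the sporadic groups we need
a few entries from the standard tables.

Several ingredients are borrowed. The reduction to almost simple groups, the
argument for alternating groups and the use of monomial subgroups follow
\cite{Guest,GGKP}. Descent to Levi factors and counting for field automorphisms
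occur in both papers and go back to Guralnick and Saxl \cite{GS}. The proof of
Theorem~\ref{cyclic} adapts the method of Brauer and Suzuki for counting
products of involutions; we know of no earlier source for the theorem itself.

Guest also gives a list of exceptions for elements of order $3$ in almost
simple groups \cite[Theorem A*]{Guest}, which has since been corrected
\cite{RZ}. That supplement to Theorem A is neither used nor reproved here.

\section{Reduction}

We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. If $x\in O_\infty(G)$, then
$\langle x,x^g\rangle\le O_\infty(G)$ is solvable. Suppose that the converse
fails, and choose a counterexample $(x,G)$ with $|G|$ minimal, all primes
$p\ge5$ being allowed.

\begin{lem}\label{reduction}
The group $G$ is almost simple, and $G=G_0\langle x\rangle$, where $G_0$ is its
socle.
\end{lem}
\begin{proof}
The hypothesis passes to $G/O_\infty(G)$, so $O_\infty(G)=1$. Hence the socle
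of $G$ is a direct product of nonabelian simple groups and has trivial
centralizer. Choose a factor $L$ not centralized by $x$, and let $N$ be the
product of its $\langle x\rangle$-conjugates. The solvable radical of
$N\langle x\rangle$ centralizes $N$, so it does not contain $x$. By minimality,
$G=N\langle x\rangle$.

Suppose that $N\ne L$. Then we can identify $N$ with $L^p$ so that
$(g_1,\dots,g_p)^x=(g_p,g_1,\dots,g_{p-1})$. By Burnside's theorem, $L$ has an
element $a$ of prime order at least $5$. By minimality, $\langle a,b\rangle$
is nonsolvable for some $L$-conjugate $b$ of $a$. For $g=(1,a,ab,1,\dots,1)$ we
have
\[
[x,g]=(1,a,b,(ab)^{-1},1,\dots,1).
\]
The group $\langle x,x^g\rangle\cap N$ contains all cyclic shifts of this
element. Its projection to the first factor therefore contains
$\langle a,b\rangle$, a contradiction.

So $N=L$. Finally, $C_G(L)$ is a normal subgroup of order dividing $p$, and
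hence is trivial.
\end{proof}

We may now replace $(x,G)$ by any $\Aut(G_0)$-conjugate. Minimality will be used
only in the following form.

\begin{lem}\label{minimal}
Let $K$ be a proper $x$-invariant subgroup of $G_0$.
\begin{itemize}
\item[(a)] We have $[K,x]\le O_\infty(K)$. If $x\in K$, then
$x\in O_\infty(K)$.
\item[(b)] If $N$ is an $x$-invariant solvable normal subgroup of $K$ and $K/N$
is quasisimple, then $x$ centralizes $K/N$.
\end{itemize}
\end{lem}
\begin{proof}
If $K\langle x\rangle=G$, then $K$ is normal in $G$, so $K=1$ and $G$ is
cyclic, which is absurd. Thus $x\in O_\infty(K\langle x\rangle)$ by minimality,
and (a) follows. In (b), part (a) shows that $k\mapsto[k,x]$ induces a
homomorphism from the perfect group $K/N$ to its center. This homomorphism must
be trivial.
\end{proof}

\section{Preliminaries}

\subsection{Cyclic Sylow subgroups}
In this subsection only, $G$ is an arbitrary finite group. We need the following
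part of the Brauer--Dade description of the principal block
\cite[Theorem 1 and Corollary 1.9]{Dade}; see also \cite[Chapter VII]{Feit}.

\begin{thm}[Brauer, Dade]\label{dade}
Let $p$ be odd, let $S\ne1$ be a cyclic Sylow $p$-subgroup of $G$, and put
$e=|N_G(S):C_G(S)|$, a divisor of $p-1$. Let $\eta$ be the sum of the $e$
conjugates under $N_G(S)$ of a faithful linear character of $S$. There are
distinct irreducible characters $\chi_0,\chi_1=1_G,\chi_2,\dots,\chi_e$ of $G$
and signs $\epsilon_0,\epsilon_1=1,\epsilon_2,\dots,\epsilon_e$ with the
following properties.
\begin{itemize}
\item[(a)] If the $p$-part of $g$ is conjugate to $s\in S\setminus\{1\}$, then
$\epsilon_0\chi_0(g)=-\eta(s)$, and $\epsilon_j\chi_j(g)=1$ for $1\le j\le e$.
\item[(b)] The class function $\psi=\sum_{j=0}^e\epsilon_j\chi_j$ vanishes on
elements of order prime to $p$.
\end{itemize}
\end{thm}

Here $\chi_1,\dots,\chi_e$ are the nonexceptional characters and $\chi_0$ is
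exceptional. When $e=|S|-1$, any nontrivial character of the block serves as
$\chi_0$.

\begin{proof}[Proof of Theorem~\ref{cyclic}]
Put $P=\langle x\rangle$ and $P^\#=P\setminus\{1\}$, and use the notation above
with $S\ge P$. Since $G$ is perfect, Burnside's transfer theorem gives $e\ge2$.
Note that $\psi(g)=e-\eta(s)$ whenever the $p$-part of $g$ is conjugate to
$s\in S$, including $s=1$. The restriction of $\eta$ to $P$ is a sum of
nontrivial linear characters, so
\begin{equation}\label{sums}
\sum_{a\in P^\#}\eta(a)=-e,\qquad \sum_{a\in P}\psi(a)=\sum_{a\in P^\#}\psi(a)=pe.
\end{equation}

Suppose that no subgroup $H=\langle x,x^g\rangle$ is perfect, and fix $g$. Then
$H$ has a normal subgroup $N$ of index $p$, and one of $x,x^g$ lies outside $N$.
A Sylow $p$-subgroup of $H$ containing that element is cyclic, so it meets $N$
trivially. Thus $N$ is a $p'$-group and $H=NP$. For $c\in P$, every element of
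$Nc$ has $p$-part conjugate to $c$. For $b\in P^\#$, the set $Pb^g$ meets each
coset of $N$ exactly once. Hence
\[
\sum_{a\in P}\psi(ab^g)=\sum_{c\in P}\psi(c)=pe.
\]
Remove the term $a=1$ and sum over $b$. By \eqref{sums},
\begin{equation}\label{local}
\sum_{a,b\in P^\#}\psi(ab^g)=(p-1)pe-pe=p(p-2)e\qquad\text{for every }g\in G.
\end{equation}

Now average \eqref{local} over $g$, using the identity
$|G|^{-1}\sum_g\chi(ab^g)=\chi(a)\chi(b)/\chi(1)$ for irreducible $\chi$. The
sum of $\chi_j$ over $P^\#$ is $\epsilon_j(p-1)$ for $j\ge1$, and is
$\epsilon_0e$ for $j=0$. After division by $(p-1)^2$ we obtain
\begin{equation}\label{global}
e-\frac{e}{(p-1)^2}
=1+\sum_{j=2}^e\frac{\epsilon_j}{\chi_j(1)}
+\frac{e^2}{(p-1)^2}\cdot\frac{\epsilon_0}{\chi_0(1)}.
\end{equation}
The left side is at least $e-\frac12$. On the right, the initial $1$ is followed
by $e$ terms. Each is at most $\frac12$, because $G$ has no nontrivial linear
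character. At least one is negative, because $\psi(1)=0$. Therefore
$e-\frac12<1+\frac12(e-1)$, that is, $e<2$. This is a contradiction.
\end{proof}

\subsection{Groups of Lie type}\label{lie}
We return to the minimal counterexample. Suppose that $G_0$ is of Lie type in
characteristic $r$. We regard $Sp(4,2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $A_6$,
$PSU(3,3)$ and $PSL(2,8)$, and we postpone the Tits group ${}^2F_4(2)'$ to
Section~\ref{sporadic}. Then $G_0=\hat G/Z(\hat G)$, where $\hat G$ is the group
of fixed points of a Steinberg endomorphism of a simply connected simple
algebraic group $\overline G$. By the rank of $G_0$ we mean the rank of its
$BN$-pair. The groups of rank one are $PSL(2,q)$, $PSU(3,q)$, ${}^2B_2(q)$ and
${}^2G_2(q)$.

Call a group \emph{admissible} if it is a central product of groups of Lie type
in characteristic $r$, none of type ${}^2B_2(2)$. We use these standard facts.

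\begin{itemize}
\item[(L1)] The solvable groups of Lie type are those of types $A_1(2)$,
$A_1(3)$, ${}^2A_2(2)$ and ${}^2B_2(2)$. In all others the solvable radical is
the center \cite[Theorem 2.2.7]{GLS}. Groups of the first three types are
$\{2,3\}$-groups, as are their automorphism groups.

\item[(L2)] If $Q$ is a parabolic subgroup of $G_0$ and $K=O^{r'}(Q)$, then
$K/O_r(K)$ is admissible. If $Q$ is minimal subject to properly containing a
Borel subgroup, then $K/O_r(K)$ is a single group of rank one, and is
quasisimple or solvable \cite[Theorem 2.6.5]{GLS}.

\item[(L3)] If $z\in\hat G$ is semisimple, then $C_{\overline G}(z)$ is connected
and reductive. The group $O^{r'}(C_{\hat G}(z))$ is admissible, and is
nontrivial unless $C_{\overline G}(z)$ is a torus
\cite[Theorem 14.16]{MT}, \cite[Theorem 4.2.2]{GLS}.

\item[(L4)] (Borel--Tits) If $U\ne1$ is an $r$-subgroup of $G_0$ with
$U=O_r(N_{G_0}(U))$, then $N_{G_0}(U)$ is a proper parabolic subgroup
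\cite[\S3.1]{GLS}.

\item[(L5)] An automorphism of $G_0$ of prime order $p\ge5$ either lies in
$\Inndiag(G_0)$ or is conjugate to a standard field automorphism. The index
$|\Inndiag(G_0):G_0|=|Z(\hat G)|$ is prime to $r$. It equals $(n,q-\epsilon)$ for
$PSL^\epsilon(n,q)$, and is at most $4$ otherwise
\cite[Theorem 2.5.12, Proposition 4.9.1]{GLS}.
\end{itemize}

Here $PSL^+=PSL$ and $PSL^-=PSU$. In (L2) and (L3), a factor ${}^2B_2(2)$ could
arise only for a Suzuki or Ree group over $\mathbb F_2$, and these have been
excluded.

\begin{lem}\label{sylow}
Let $K$ be a proper $x$-invariant subgroup of $G_0$ such that $K/O_r(K)$ is
admissible. Then $x$ normalizes a Sylow $r$-subgroup of $K$.
\end{lem}
\begin{proof}
Put $J=K/O_r(K)$ and $R=O_\infty(J)$. By (L1), $R/Z(J)$ is a $\{2,3\}$-group. Let
$Y/R$ be a Sylow $r$-subgroup of $J/R$. By Lemma~\ref{minimal}, $x$ centralizes
$J/R$, so it normalizes $Y$. The number of Sylow $r$-subgroups of $Y$ divides
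$|Y:Z(J)|$ and is prime to $r$, so it is prime to $p$. Hence $x$ normalizes one
of them. Its preimage in $K$ is the required subgroup.
\end{proof}

\begin{lem}\label{rank}
If $x$ normalizes a nontrivial $r$-subgroup of $G_0$, then $G_0$ has rank one.
\end{lem}
\begin{proof}
Suppose that the rank $l$ is at least $2$. Let $U\neq1$ be maximal among the
$x$-invariant $r$-subgroups of $G_0$. Then $U=O_r(N_{G_0}(U))$, so $N_{G_0}(U)$ is
parabolic by (L4). Apply Lemma~\ref{sylow} to $O^{r'}(N_{G_0}(U))$. By the
maximality of $U$, we find that $U$ is a Sylow $r$-subgroup of $G_0$.

Let $Q_1,\dots,Q_l$ be the minimal parabolic subgroups properly containing the
Borel subgroup $N_{G_0}(U)$. They are proper subgroups and they generate $G_0$.
The element $x$ permutes them according to a symmetry of the Coxeter diagram.
Such a symmetry has order at most $3$, so $x$ normalizes each $Q_i$. Put
$K_i=O^{r'}(Q_i)$. Then $x$ centralizes $K_i/O_r(K_i)$: this follows from
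Lemma~\ref{minimal}(b) if the quotient is quasisimple, and from (L1) if it is
solvable. Consequently $x$ normalizes $U^k$ for every $k\in Q_i$.

The same reasoning applies to any $x$-invariant conjugate $U^g$, with $Q_i^g$ in
place of $Q_i$. So the nonempty set
$\{g\in G_0: x\text{ normalizes }U^g\}$ is closed under left multiplication by
each $Q_i$, and therefore equals $G_0$. Thus $x$ lies in the kernel of the action
of $G$ on the Sylow $r$-subgroups of $G_0$. This kernel is a normal subgroup of
$G$ not containing $G_0$, so it is trivial, a contradiction.
\end{proof}

\section{Alternating Groups}

Let $G_0=A_n$. Its outer automorphism group is a $2$-group, so $x\in A_n$, and we
may assume that $(1\,2\,\dots\,p)$ is one of the cycles of $x$. For
$g=(1\,2\,3)$ we have $[x,g]=(1\,2\,4)$. Thus $\langle x,x^g\rangle$ induces on
$\{1,\dots,p\}$ a primitive group containing a $3$-cycle. By Jordan's theorem
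this group contains $A_p$, which is nonsolvable. So $G_0$ is not alternating.

\section{Outer Automorphisms}

In this section and the next two, $G_0$ is of Lie type, with the conventions of
\S\ref{lie}.

\begin{lem}\label{field}
The element $x$ lies in $\Inndiag(G_0)$.
\end{lem}
\begin{proof}
Otherwise, by (L5), we may take $x$ to be a standard field automorphism. Write
$q=q_0^p$ for the size of the field of definition, so that $q\ge32$. The group
$C=C_{G_0}(x)$ has order divisible by $r$, so $G_0$ has rank one by
Lemma~\ref{rank}. Moreover, $C$ embeds in $PGL(2,q_0)$, $PGU(3,q_0)$,
${}^2B_2(q_0)$ or ${}^2G_2(q_0)$, according to the type of $G_0$. Its order is
less than $q_0^3$, $q_0^8$, $q_0^5$ or $q_0^7$, respectively.

If $G_0=PSU(3,q)$, let $K\cong SL(2,q)$ be generated by the centers of two
$x$-invariant Sylow $r$-subgroups. If $G_0={}^2G_2(q)$, let
$K=C_{G_0}(t)'\cong PSL(2,q)$ for an involution $t\in C$. In both cases $K$ is
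$x$-invariant, so $K\le C$ by Lemma~\ref{minimal}(b). This is impossible, since
$|K|>q^2\ge q_0^{10}$.

So $G_0$ is $PSL(2,q)$ or ${}^2B_2(q)$. Let $\mathcal X$ consist of the Sylow
$r$-subgroups of $G_0$ and the \emph{tori}. The latter are the cyclic subgroups
of orders $(q\pm1)/(2,q-1)$ in $PSL(2,q)$, and of orders $q-1$ and
$q\pm\sqrt{2q}+1$ in ${}^2B_2(q)$. We recall the following from
\cite[II.8]{Huppert} and \cite{Suzuki}.
\begin{itemize}
\item Each nonidentity element of $G_0$ lies in exactly one member of
$\mathcal X$.
\item The tori of a given order form one conjugacy class. A torus has index $2$
in its normalizer in $PSL(2,q)$, and index at most $4$ in its normalizer in
${}^2B_2(q)$.
\item Every elementary abelian subgroup lies in a member of $\mathcal X$, except
for the four-groups in $PSL(2,q)$ with $q$ odd. The normalizers of these are
isomorphic to $A_4$ or $S_4$.
\end{itemize}

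We claim that, for every $g\in G_0$, the elements $x$ and $x^g$ normalize a
common member of $\mathcal X$. This is clear if $x^g=x$. Otherwise the solvable
group $H=\langle x,x^g\rangle$ meets $G_0$ nontrivially, so it has an elementary
abelian normal subgroup $A$ with $1\neq A\le G_0$. If $A$ lies in a member of
$\mathcal X$, then that member is unique and $H$ normalizes it. If not, then
$H\cap G_0$ embeds in $S_4$ and is therefore centralized by $x$. But then
$x^g=x[x,g]$ can have order $p$ only if $[x,g]=1$. This proves the claim.

Consider a $G_0$-class in $\mathcal X$ of size $n$, and let $f$ be the number of
its members normalized by $x$. The average, over $g\in G_0$, of the number of its
members normalized by both $x$ and $x^g$ is $f^2/n$. The claim therefore gives
\begin{equation}\label{count}
\sum f^2/n\ge1,
\end{equation}
where the sum is over the classes in $\mathcal X$.

The Sylow $r$-subgroups correspond to the points of the projective line or of
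the Suzuki ovoid. So for this class $f=m+1$ and $n=m^p+1$, where $m=q_0$ or
$q_0^2$. Hence $f^2/n\le9/33$.

For a class of tori we have $f\le|C|$. Indeed, let $T$ be an $x$-invariant member
and put $N=N_{G_0}(T)$. There are $f|N|$ elements $g\in G_0$ such that $x^g$
normalizes $T$. Each such $x^g$ lies in the coset $Nx$ and arises from $|C|$
elements $g$, so $f|N|\le|N||C|$. In $PSL(2,q)$ we now have $f<q^{3/5}$ and
$n\ge q(q-1)/2$, so
\[
f^2/n<2q^{1/5}/(q-1)\le4/31.
\]
In ${}^2B_2(q)$ we have $f<q$ and $n\ge|G_0|/8q>q^3$, so $f^2/n<1/32$. There are at
most three classes of tori. The sum in \eqref{count} is thus less than
$9/33+12/31<1$, a contradiction.
\end{proof}

\section{Unipotent Elements}

\begin{lem}\label{unipotent}
We have $p\ne r$.
\end{lem}
\begin{proof}
Suppose that $p=r$. Then $x\in G_0$ by Lemma~\ref{field} and (L5), so $G_0$ has
rank one by Lemma~\ref{rank}. As $r\ge5$, the group $G_0$ is $PSL(2,q)$ or
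$PSU(3,q)$, and distinct Sylow $p$-subgroups of $G_0$ intersect trivially. Choose
$g$ so that $x$ and $x^g$ lie in different Sylow $p$-subgroups. Then
$O_p(\langle x,x^g\rangle)$ lies in both, and so is trivial.

The preimage $H$ of $\langle x,x^g\rangle$ in $SL(2,q)$ or $SU(3,q)$ is therefore
a solvable linear group in characteristic $p$ with $O_p(H)=1$. By the theorem of
Hall and Higman \cite[Theorem B]{HH}, an element of order $p$ in such a group
has minimal polynomial of degree at least $p-1$. But $p-1\ge4$, whereas $H$ has
degree at most $3$.
\end{proof}

\section{Semisimple Elements}

We now know that $x\in\Inndiag(G_0)$ and $p\ne r$.

\begin{lem}\label{monomial}
If $G_0=PSL^\epsilon(n,q)$ with $n\ge3$, then $p\nmid q-\epsilon$.
\end{lem}
\begin{proof}
Suppose that $p\mid q-\epsilon$, so that $q\ge4$. The monomial subgroup
$GL^\epsilon(1,q)\wr S_n$ has index prime to $p$ in $GL^\epsilon(n,q)$. We may
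therefore assume that $x$ lies in its image $M$ in $PGL^\epsilon(n,q)$. The proper
$x$-invariant subgroup $M\cap G_0$ of $G_0$ maps onto $S_n$. The image of $x$ in
$S_n$ is trivial: for $n\le4$ this is because $p\geq5$, and for $n\ge5$ it follows
from Lemma~\ref{minimal}(a).

So $x$ is represented by a diagonal matrix, and two of its diagonal entries
differ. The quasisimple group $SL^\epsilon(2,q)$ on these two coordinates has as
its image in $G_0$ a proper subgroup that $x$ normalizes and does not centralize.
This contradicts Lemma~\ref{minimal}(b).
\end{proof}

By Lemma~\ref{monomial} and (L5), $p$ does not divide
$|\Inndiag(G_0):G_0|=|Z(\hat G)|$. Hence $G=G_0$, and $x$ lifts to an element
$\hat x\in\hat G$ of order $p$. By Theorem~\ref{cyclic}, the Sylow $p$-subgroups of
$G_0$ are not cyclic. In a group of rank one, with $p\ge5$ and $p\ne r$, this
happens only for $PSU(3,q)$ with $p\mid q+1$, which Lemma~\ref{monomial} excludes.
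So $G_0$ has rank at least two.

A noncyclic $p$-group of odd order has more than one subgroup of order $p$, and
has a central one. Thus $\hat x$ lies in a subgroup
$E=\langle\hat x,y\rangle\cong C_p\times C_p$ of $\hat G$. By (L3),
$C_{\overline G}(\hat x)$ is connected, so $y$ lies in one of its maximal tori
$\overline T$. This is a maximal torus of $\overline G$, and it contains $\hat x$.
Hence $E\le\overline T$.

Let $\alpha$ be a root of $\overline G$ with respect to $\overline T$. The group
$\alpha(E)$ is a finite multiplicative subgroup of a field, so it is cyclic.
Therefore $\alpha(z)=1$ for some $z\in E\setminus\{1\}$. Then
$C_{\overline G}(z)$ contains the root subgroup of $\alpha$, and is not a torus.

Let $K$ be the image of $O^{r'}(C_{\hat G}(z))$ in $G_0$. By (L3), $K$ is admissible
and has order divisible by $r$. It is $x$-invariant because $\hat x$ commutes with
$z$, and it is proper because $z\notin Z(\hat G)$. By Lemma~\ref{sylow}, $x$
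normalizes a nontrivial $r$-subgroup of $G_0$. This contradicts Lemma~\ref{rank}.

\section{Sporadic Groups}\label{sporadic}

By the Classification, $G_0$ must now be a sporadic group or the Tits group. Its
outer automorphism group has order at most $2$, so $G=G_0$. By
Theorem~\ref{cyclic}, $p^2$ divides $|G|$. For the Tits group this means that
$p=5$. The possibilities for the sporadic groups are listed in
Table~\ref{table}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|}
\hline
$p$ & Groups of order divisible by $p^2$ & Classes with $|C_G(x)|$ odd\\
\hline
$5$ & $J_2$, $HS$, $McL$, $Suz$, $Co_1$, $Co_2$, $Co_3$, $He$, $Ru$, & 5C in $HS$, 5B in $McL$\\
    & $Ly$, $Fi_{22}$, $Fi_{23}$, $Fi_{24}'$, $HN$, $Th$, $B$, $M$ & \\
$7$ & $Co_1$, $He$, $O'N$, $Fi_{24}'$, $Th$, $B$, $M$ & 7C in $He$, 7B in $O'N$\\
$11$ & $J_4$, $M$ & none\\
$13$ & $M$ & none\\
\hline
\end{tabular}
\vspace{2mm}
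\caption{Elements of order $p\ge5$ in sporadic groups, where $p^2$ divides the
group order. The centralizer orders are given in \cite{Atlas}.}
\label{table}
\end{table}

In every sporadic group, the solvable radical of the centralizer of an
involution is a $\{2,3\}$-group \cite[Tables 5.3a--z]{GLS}. So by
Lemma~\ref{minimal}(a), $x$ centralizes no involution when $G$ is sporadic. This
leaves the four classes in the last column of Table~\ref{table}, together with
the Tits group. The subgroups used below are listed in \cite{Atlas}.

In each of the inclusions
\[
PSU(3,5)<HS,\qquad PSU(3,5)<McL,
\]
\[
PSL(3,7)<O'N,\qquad PSL(2,25)<{}^2F_4(2)',
\]
the simple subgroup contains a Sylow $p$-subgroup for the prime in question.
Thus $x$ lies in a proper nonabelian simple subgroup, contrary to
Lemma~\ref{minimal}(a).

Finally, let $G=He$ and $p=7$. A Sylow $7$-subgroup $S$ lies in two distinct
maximal subgroups,
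\[
M_1\cong 7^2{:}SL(2,7)\qquad\text{and}\qquad
M_2=N_G(S)\cong 7^{1+2}{:}(S_3\times3).
\]
By Lemma~\ref{minimal}(a), every conjugate of $x$ in $M_1$ lies in
$O_\infty(M_1)=7^2{:}2$, and hence in $O_7(M_1)\le S$. The nonempty set
$x^G\cap S=x^G\cap M_1$ is therefore invariant under $\langle M_1,M_2\rangle=G$.
It generates a nontrivial normal $7$-subgroup of $G$, which is absurd.

No minimal counterexample exists, and Theorem A is proved. \qed

\end{document}
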